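\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wor}{{\rm wor}}
\newcommand{\ave}{{\rm ave}}

\begin{document}

\title[Markov factors on general compact sets]{Markov factors with doubling
measures on general compact sets, and Brennan's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact subset of $\R^d$ or $\C^d$ with uniformly positive
capacity density, and let $\mu$ be any doubling measure on $K$. We determine
the worst case and the average case Markov factors of $\mu$ up to powers of
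$\log n$. If $\rho_{1/n}$ is the distance to the level set of height $1/n$ of
the Green function, they are the maximum of $1/\rho_{1/n}$ and its $L_2$ norm
with respect to the equilibrium measure. The lower estimates extend to all
Markov sets. For a plane continuum the average case exponent is
$1+\beta(-2)/2$, where $\beta$ is the integral means spectrum. Consequently,
the assertion that the exponent $3/2$ of the interval is the largest one among
all continua is equivalent to Brennan's conjecture, and is therefore true. The
main tool is a two-sided comparison, at the scale $\log n/n$, between the
Christoffel function and the Monge--Amp\`ere measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact subset of $\C^d$, $d\ge1$; we regard $\R^d$ as a subset
of $\C^d$. We write $B(x,r)$ for the closed Euclidean ball in $\C^d$,
$\|\cdot\|_E$ for the supremum norm on $E$, and $\|\cdot\|_{p,\mu}$ for the
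norm of $L_{p,\mu}:=L_p(K,\mu)$, where $\mu$ is a probability measure on $K$.
The space $\Pi_n$ of complex polynomials of total degree at most $n$ has
dimension $N_n\asymp n^d$.

Throughout, $n$ is large, and $c,C$ are positive constants which may depend on
$K,\mu,p$ and change from line to line. The relations $A_n\ll B_n$ and
$A_n\lessapprox B_n$ stand for
$$A_n\le CB_n\qquad{\rm and}\qquad A_n\le(\log n)^CB_n,$$
and $\asymp$, $\approx$ are their two-sided versions.

Let $\LL$ be the class of plurisubharmonic (psh) functions $u$ on $\C^d$ with
$u(z)\le\log(1+|z|)+O(1)$. The Green function of $K$ is
$$V(z)=V_K(z):=\sup\{u(z):\ u\in\LL,\ u\le0\ {\rm on}\ K\}.$$
We call $K$ a \emph{Markov set} if $V(z)\le C\dist(z,K)^\gamma$ for some
$\gamma>0$. By a recent theorem of Bialas-Ciez and Pierzcha\l a \cite{BP},
which we need only to justify the name, these are exactly the sets on which
$\|\nabla P\|_K\le n^C\|P\|_K$ for $P\in\Pi_n$. For a Markov set we put
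$$\omega:=(dd^cV)^d,\qquad
\rho_t(x):=\dist\big(x,\{V\ge t\}\big),\quad x\in K,\ 0<t\le1 .$$
Here $dd^c$ is normalized so that the equilibrium measure $\omega$ is a
probability measure on $K$.

We say that $K$ is \emph{thick} if it satisfies the capacity density condition
\begin{equation}\label{1.1}
V_{K\cap B(x,r)}\le A\ \ {\rm on}\ B(x,r),\qquad x\in K,\ 0<r\le1,
\end{equation}
with a constant $A\ge1$. A set $K\subset\R^d$ is thick as soon as each
$K\cap B(x,r)$ contains a real ball of radius $cr$. This covers convex bodies
and the closures of Lipschitz and John domains. In the complex plane
\eqref{1.1} means that $K$ is uniformly perfect \cite{P2}, which covers all
nondegenerate continua and the self-similar Cantor sets. Products of thick sets
are thick, and thick sets are Markov sets (Lemma \ref{L2.1}).

A measure $\mu$ with support $K$ is \emph{doubling} if
$\mu(B(x,2r))\le C\mu(B(x,r))$ for $x\in K$, $r>0$. Every compact set carries
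one \cite{VK}. We call $\mu$ \emph{admissible} if
\begin{equation}\label{1.2}
\|P\|_K\le n^C\|P\|_{1,\mu},\qquad P\in\Pi_n,\ n\ge2.
\end{equation}
On a Markov set this holds whenever $\mu(B(x,r))\ge cr^C$ for $x\in K$,
$r\le1$ (see Section 2.1), and hence for all doubling measures.

Let $\{P_j\}_{j=1}^{N_n}$ be an orthonormal basis of $\Pi_n$ in $L_{2,\mu}$,
and let $P_{\mathbf a}=\sum a_jP_j$ with independent standard normal $a_j$.
The worst case and the average case Markov factors are
$$M_n^\wor(L_{p,\mu}):=\sup_{0\ne P\in\Pi_n}
\frac{\|\nabla P\|_{p,\mu}}{\|P\|_{p,\mu}},\qquad
M_n^\ave(L_{2,\mu}):=\mathbb E\,
\frac{\|\nabla P_{\mathbf a}\|_{2,\mu}}{\|P_{\mathbf a}\|_{2,\mu}}.$$
The choice of the basis, or the restriction to real polynomials when
$K\subset\R^d$, changes them by bounded factors only.

Let us describe what is known. In the uniform norm, estimates of derivatives by
the distance to a level set of $V$ are classical. They give, for instance,
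Pommerenke's bound $Cn^2$ on every plane continuum \cite{P1}. For doubling
weights, the bound $M_n^\wor\ll n^2$ on an interval is due to Mastroianni and
Totik \cite{MT}, and Andrievskii \cite{A} treated quasismooth curves. The
average case was introduced by Bos \cite{B}, who found the order $n^{3/2}$ for
Jacobi weights. Wang, Ye and Zhai \cite{WYZ} extended his upper bound to
doubling weights on an interval. In several variables, Li, Wang and Wang
\cite{LWW} proved that
\begin{equation}\label{1.3}
M_n^\wor(L_{p,w})\ll n^2,\qquad M_n^\ave(L_{2,w})\ll n^{3/2}
\end{equation}
on the real unit ball, for weights $w$ which are doubling in its intrinsic
metric. Their proof rests on explicit kernels, which general sets do not have.
We know of no earlier estimate of the average case factor on a nonconvex or
fractal set.

The aim of this paper is to identify the geometric quantities that govern the
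two factors on a general set.

\begin{thm}\label{T1}
Let $K\subset\C^d$ be thick, $\mu$ be a doubling measure on $K$, and
$1\le p<\infty$. Then
$$M_n^\wor(L_{p,\mu})\approx\max_K\frac1{\rho_{1/n}},\qquad
M_n^\ave(L_{2,\mu})\approx
\Big(\int_K\frac{d\omega}{\rho_{1/n}^2}\Big)^{1/2}.$$
\end{thm}

The right-hand sides depend neither on $p$ nor on $\mu$, although $\mu$ may be
singular with respect to $\omega$. The lower estimates need neither thickness
nor doubling.

\begin{thm}\label{T2}
Let $K\subset\C^d$ be a Markov set, $\mu$ be admissible, $1\le p<\infty$, and
$t_n=(\log n)^5/n$. Then
$$M_n^\wor(L_{p,\mu})\ge\|1/\rho_{t_n}\|_K,\qquad
M_n^\ave(L_{2,\mu})\gtrapprox\|1/\rho_{t_n}\|_{2,\omega}.$$
Moreover, $\omega$ is admissible and
$M_n^\ave(L_{2,\omega})\lessapprox\|1/\rho_{1/n}\|_{2,\omega}$.
\end{thm}

Thus on every Markov set the average case exponent
$\limsup\log M_n^\ave/\log n$ of the equilibrium measure is determined, and no
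admissible measure has a smaller one.

Our third result explains the exponent $3/2$. For a univalent function $F$ in
the unit disc let
$$\beta_F(-2):=\limsup_{r\uparrow1}
\frac{\log\int_0^{2\pi}|F'(re^{i\theta})|^{-2}d\theta}{\log\frac1{1-r}},
\qquad \mathbf B(-2):=\sup_F\beta_F(-2).$$
The supremum does not change if $F$ is required to be bounded
\cite[Theorem 5.4]{M}. Brennan's conjecture of 1978 is the statement
$\mathbf B(-2)=1$. It was proved in 2026 in the preprint \cite{O}, and a
shorter proof was given by Binder, Ivrii, Prause and Smirnov \cite{BIPS}. We
use it only in the last sentence of the next theorem.

\begin{thm}\label{T3}
Let $K\subset\C$ be a continuum with more than one point, and let $\Psi$ map
$\{|w|>1\}$ conformally onto the unbounded component of $\C\setminus K$, with
$\Psi(\infty)=\infty$. For every doubling measure $\mu$ on $K$,
\begin{equation}\label{1.4}
M_n^\ave(L_{2,\mu})\approx
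n\Big(\int_0^{2\pi}|\Psi'(e^{1/n+i\theta})|^{-2}d\theta\Big)^{1/2}.
\end{equation}
The supremum of the average case exponents over all such $K$ and $\mu$ equals
$1+\mathbf B(-2)/2$. Hence Brennan's conjecture is equivalent to the estimate
\begin{equation}\label{1.5}
M_n^\ave(L_{2,\mu})\ll n^{3/2+\varepsilon}\quad
\text{for all such $K$, $\mu$ and all $\varepsilon>0$.}
\end{equation}
In particular, \eqref{1.5} holds.
\end{thm}

\begin{rem}
On the real ball, $\rho_t(x)\asymp t\sqrt{1-|x|^2}+t^2$ and
$d\omega=c(1-|x|^2)^{-1/2}dx$, so the two quantities in Theorem \ref{T1} have
the orders $n^2$ and $n^{3/2}$. Since we lose logarithms and use Euclidean
doubling, our theorems do not contain \eqref{1.3} itself. For other real sets
the average case exponent takes every value above $3/2$, and it can be
arbitrarily close to the worst case exponent; see Remark \ref{R5}.
\end{rem}

The paper is arranged as follows. Section 2 collects facts about the Green
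function, interpolation and random polynomials. In Section 3 we estimate the
gradient from above on thick sets. Section 4 contains the comparison theorem
for the Christoffel function. Theorems \ref{T1}--\ref{T3} are proved in
Section 5.

\section{Preliminaries}

\subsection{The Green function}

We refer to \cite{K,D} for pluripotential theory. On a Markov set $V$ belongs
to $\LL$, $V=\log(1+|z|)+O(1)$, and
\begin{equation}\label{2.1}
|P(z)|\le e^{kV(z)}\|P\|_K,\quad P\in\Pi_k;\qquad
|V(z)-V(w)|\le C|z-w|^\gamma .
\end{equation}
The second inequality is B\l ocki's remark that $V(\cdot+h)-C|h|^\gamma$
competes in the definition of $V$. By Cauchy's estimate, for $P\in\Pi_k$ with
$k\le n$,
\begin{equation}\label{2.2}
|\partial^\alpha P(w)|\le n^Ce^{kV(z)}\|P\|_K,\qquad
|\alpha|\le2,\ |w-z|\le n^{-1/\gamma}.
\end{equation}
In particular $|P|\ge\|P\|_K/2$ on a ball of radius $n^{-C}$ centered in $K$.
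This proves \eqref{1.2} when $\mu(B(x,r))\ge cr^C$.

We shall use the functions
$$v_r(z):=\max_{B(z,r)}V,\qquad
m_n(z):=\max\{|\nabla T(z)|:\ T\in\Pi_n,\ \|T\|_K\le1\}.$$
The function $v_r$ lies in $\LL$ and obeys the same H\"older estimate as $V$.
For $x\in K$,
\begin{equation}\label{2.3}
v_r(x)\ge t\iff\rho_t(x)\le r,\qquad ct^{1/\gamma}\le\rho_t(x)\le C,\qquad
m_n(x)\le\frac e{\rho_{1/n}(x)} .
\end{equation}

\begin{lem}\label{L2.1}
Let $K$ be thick. There is a $\gamma>0$ with the following property. If
$x\in K$, $0<s\le r\le1$, $M>0$, and a psh function $u$ satisfies $u\le0$ on
$K\cap B(x,r)$ and $u\le M$ on $B(x,r)$, then $u\le2M(s/r)^\gamma$ on
$B(x,s)$. Consequently $K$ is a Markov set, and
\begin{equation}\label{2.4}
\rho_{t/H}\ge cH^{-1/\gamma}\rho_t\quad{\rm on}\ K,\qquad 0<t\le1,\ H\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Let $R=e^{2A}$ and $h(z)=\log(R|z-x|/r)$. The function equal to
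$\max(h,2Au/M)$ on $B(x,r)$ and to $h$ elsewhere is in $\LL$, and is
nonpositive on $K\cap B(x,r/R)$. By \eqref{1.1}, $u\le M/2$ on $B(x,r/R)$.
Iteration gives the first claim with $\gamma=\log2/\log R$. Applying it with
$r=1$, $M=A$ to the functions in the definition of $V$, we see that $K$ is a
Markov set. Applying it to $u=V$, $M=t$, $r=\min(\rho_t(x),1)$, we get
\eqref{2.4}.
\end{proof}

From now on $K$ is always a Markov set.

\subsection{Interpolation}

The next lemma is the usual H\"ormander--Bombieri construction.

\begin{lem}\label{L2.2}
Let $0<r\le1$, and let $k,l$ be positive integers. Suppose that $\theta$ is
continuous, $\theta/k\in\LL$, and $|\theta(z)-\theta(w)|\le1$ for
$|z-w|\le r$. Let $f=(f_1,\dots,f_d)$, $f_i\in\Pi_l$, satisfy $f(a)=0$ and
$|f(z)|\ge\sigma|z-a|$ on $B(a,r)$, where $\sigma>0$. Then there is an
$L\in\Pi_{k+dl}$ which equals $1$ at $a$, vanishes at all other zeros of $f$,
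and satisfies
$$|L(x)|\le Cr^{-d-1}\big(1+\sigma^{-1}\|f\|_{B(x,r)}\big)^d
e^{\theta(x)-\theta(a)},\qquad x\in K .$$
\end{lem}

\begin{proof}
Take a smooth function $0\le\chi\le1$ supported in the interior of $B(a,r)$,
with $\chi=1$ on $B(a,r/2)$ and $|\bar\partial\chi|\le C/r$. By
\cite[Theorem 4.4.2]{H} with the weight $2\theta+2d\log|f|$, there is a
solution of $\bar\partial h=\bar\partial\chi$ with
$$\int\frac{|h|^2e^{-2\theta}}{|f|^{2d}(1+|z|^2)^2}\le
\int\frac{|\bar\partial\chi|^2e^{-2\theta}}{|f|^{2d}}
\le Cr^{-2}\sigma^{-2d}e^{-2\theta(a)} .$$
Near each zero of $f$ the function $h$ is holomorphic and $|f|^{-2d}$ is not
integrable, so $h$ vanishes at that zero. Thus the entire function $L=\chi-h$
has the required values. Since $|L|^2(1+|z|)^{-2(k+dl)-4}$ is integrable,
$L\in\Pi_{k+dl}$. The bound for $L(x)$ follows from the mean value inequality
on $B(x,r)$. Here $\chi$ contributes only if $|x-a|\le2r$, in which case
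$\theta(x)-\theta(a)\ge-2$.
\end{proof}

Take $f(z)=z-a$, $\theta=(n-d)V$ and $r=n^{-C}$. As $1+|a|\le Ce^{V(a)}$, we
obtain for every $a\in\C^d$ and $n\ge2$ a polynomial $T\in\Pi_n$ with
\begin{equation}\label{2.5}
\|T\|_K\le1,\qquad |T(a)|\ge n^{-C}e^{(n-2d)V(a)} .
\end{equation}
(For $n\le2d$ take $T=1$.) Write
$$\KK_n(z):=\sum_{j=1}^{N_n}|P_j(z)|^2
=\max\{|P(z)|^2:\ P\in\Pi_n,\ \|P\|_{2,\mu}=1\}$$
for the reciprocal of the Christoffel function of $\mu$. If $\mu$ is
admissible, then \eqref{2.1} and \eqref{2.5} give
\begin{equation}\label{2.6}
n^{-C}e^{2(n-2d)V}\le\KK_n\le n^Ce^{2nV}\quad{\rm on}\ \C^d,\qquad n\ge2 .
\end{equation}

\subsection{Random polynomials}

The length and the direction of a standard Gaussian vector are independent, and
the first two moments of a Gaussian seminorm are comparable. Hence, as in
\cite{B,LWW},
\begin{equation}\label{2.7}
M_n^\ave(L_{2,\mu})^2\asymp n^{-d}\sum_{j}\|\nabla P_j\|_{2,\mu}^2
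=n^{-d}\sum_js_j^2,
\end{equation}
where $s_j$ are the singular values of $\nabla:\Pi_n\to(L_{2,\mu})^d$.

\section{Upper estimates of the gradient}

In this section $K$ is thick and $\mu$ is doubling.

\begin{lem}\label{L3.1}
Let $x\in K$, $0<r\le1$, and let $q\ge2$ be an integer. If $P$ is a polynomial
and $\|P\|_{B(x,r)}\le M$, then
$$r|\nabla P(x)|\le Cq^C(I+e^{-q}M),\qquad
I:=\frac1{\mu(B(x,r))}\int_{B(x,r)}|P|\,d\mu .$$
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{3.1}
\|P\|_{K\cap B(x,r/2)}\le H:=Cq^CI+e^{-q}M .
\end{equation}
Let $y_0\in K\cap B(x,r/2)$ satisfy $|P(y_0)|>e^{-q}M$, and put $s=r/(2q)$. As
long as possible, choose $y_{j+1}\in K\cap B(y_j,s)$ with
$|P(y_{j+1})|>e|P(y_j)|$. After $q$ steps we would have a point of $B(x,r)$
where $|P|>M$. So the process stops earlier, at a point $y$ with
$B(y,s)\subset B(x,r)$.

The function $\log|P/P(y)|-1$ is at most $0$ on $K\cap B(y,s)$ and at most $q$
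on $B(y,s)$. By Lemma \ref{L2.1}, $|P|\le e^2|P(y)|$ on
$B(y,(2q)^{-1/\gamma}s)$. The Schwarz lemma gives $|P|\ge|P(y)|/2$ on
$B(y,cq^{-1/\gamma}s)$. By doubling, this ball has measure at least
$cq^{-C}\mu(B(x,r))$. Therefore $|P(y_0)|\le|P(y)|\le Cq^CI$, which proves
\eqref{3.1}.

Now Lemma \ref{L2.1}, applied to $\log(|P|/H)$ on $B(x,r/2)$, shows that
$|P|\le eH$ on $B(x,cq^{-1/\gamma}r)$. Cauchy's estimate finishes the proof.
\end{proof}

\begin{thm}\label{T3.2}
For $1\le p<\infty$ we have, uniformly in $P\in\Pi_n$,
$$\|\nabla P\|_{p,\mu}\lessapprox\|P/\rho_{1/n}\|_{p,\mu}.$$
\end{thm}

\begin{proof}
Put $r(x)=\min(\rho_{1/n}(x)/2,1)\asymp\rho_{1/n}(x)$ and $B_x=B(x,r(x))$. By
\eqref{2.1} and \eqref{1.2}, $\|P\|_{B_x}\le n^C\|P\|_{p,\mu}$, and
$r(x)\ge n^{-C}$. Lemma \ref{L3.1}, with $q$ a large multiple of $\log n$, and
H\"older's inequality give
$$|\nabla P(x)|^p\lessapprox\frac{r(x)^{-p}}{\mu(B_x)}
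\int_{B_x}|P(y)|^pd\mu(y)+\|P\|_{p,\mu}^p .$$
The function $r$ is $\frac12$-Lipschitz. Hence for $y\in K\cap B_x$ we have
$r(y)\asymp r(x)$, $x\in B(y,2r(y))$, and $\mu(B(y,2r(y)))\ll\mu(B_x)$. It
remains to integrate in $x$, to apply Fubini's theorem, and to recall that
$\rho_{1/n}\le C$.
\end{proof}

\section{The Christoffel function on a Markov set}

Let $\mu$ be admissible, and let $d\nu_n:=\KK_n\,d\mu$, a measure of mass
$N_n$. Berman, Boucksom and Witt Nystr\"om \cite{BBW} proved that $\nu_n/N_n$
tends weakly to $\omega$. That is not enough here, because $M_n^\ave$ may be
decided by sets of equilibrium measure close to $n^{-d}$. We need a comparison
with no additive error.

For $b>0$, let $\LL_n(b)$ consist of the continuous real valued functions
$v\in\LL$ such that $v\le b$ on $K$, and $|v(z)-v(w)|\le1/n$ whenever
$|z-w|\le n^{-b}$.

\begin{thm}\label{T4.1}
For each $b>0$ there is a $C$ such that for all large $n$ and all
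$v\in\LL_n(b)$,
\begin{align}
\nu_n\{v\ge0\}&\le Cn^d\,\omega\{v\ge-C\log n/n\},\label{4.1}\\
n^d\,\omega\{v\ge0\}&\le C\,\nu_n\{v\ge-C\log n/n\}.\label{4.2}
\end{align}
\end{thm}

Both inequalities pass through families of interpolation points. As in
Landau's method \cite{L}, $\nu_n(S)$ is viewed as the trace of a concentration
operator. The following lemma turns points into equilibrium mass.

\begin{lem}\label{L4.2}
Let $u\in\LL$ with $e^u$ continuous, and let $B_i=B(x_i,r)$, $1\le i\le J$, be
disjoint. Suppose that $u>V$ on $\partial B_i$, that $u$ is finite on
$B_i\setminus\{x_i\}$, and that $u\le\kappa\log|z-x_i|+O(1)$ near $x_i$, where
$\kappa>0$. Then
$$\omega\Big(\{u\ge0\}\cup\bigcup_iB_i\Big)\ge J\kappa^d .$$
\end{lem}

\begin{proof}
Let $w=u$ on the balls and $w=\max(u,V)$ elsewhere. This function is psh, is
locally bounded off the points $x_i$, and equals $V+O(1)$ near infinity. So
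$(dd^cw)^d$ has total mass $1$. It has mass at least $\kappa^d$ at each $x_i$,
by the comparison theorem for Lelong numbers \cite[Chapter III, \S7]{D}. It
coincides with $\omega$ on the open set $G=\{u<V\}\setminus\bigcup B_i$. Thus
$1-\omega(G)\ge J\kappa^d$. As $V=0$ on $K$, this is the claim.
\end{proof}

\begin{cor}\label{C4.3}
For $P\in\Pi_n$ and $1\le p<\infty$ we have
$\|P\|_K^p\ll(n\log n)^d\|P\|_{p,\omega}^p$. In particular, $\omega$ is
admissible.
\end{cor}

\begin{proof}
Let $\|P\|_K=|P(x)|=1$, $x\in K$. By \eqref{2.1} and \eqref{2.2} there is an
$r=n^{-C}$ such that $|P|\ge e^{-1/n}$ and $V\le n^{-2}$ on $B(x,r)$. Let
$q=\lceil C_1\log n\rceil\le n$ and
$$u(z)=\frac1{qn+1}\log\big(e^3r^{-1}|P(z)|^q|z-x|\big).$$
On $\partial B(x,r)$ we have $(qn+1)u\ge2>(qn+1)V$. If $C_1$ is large, then
$|P|\ge1/2$ on $K\cap\{u\ge0\}$. Lemma \ref{L4.2} gives
$\omega\{|P|\ge1/2\}\ge(qn+1)^{-d}$.
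\end{proof}

\begin{proof}[Proof of Theorem \ref{T4.1}]
Put $S=K\cap\{v\ge0\}$. We may assume that $S\ne\emptyset$.

We begin with \eqref{4.1}. The Hermitian form $\int_S|P|^2d\mu$ on $\Pi_n$ has
eigenvalues in $[0,1]$ and trace $\nu_n(S)$. Let $W$ be spanned by the
eigenvectors with eigenvalue at least $1/N_n$. Then $\nu_n(S)\le\dim W+1$, and
$\|P\|_K\le n^C\|P\|_S$ for $P\in W$ by \eqref{1.2}.

If $W\ne\{0\}$, let $J=\dim W$, and choose $x_1,\dots,x_J\in S$ to maximize
the modulus of the Vandermonde determinant of $W$. The Lagrange polynomials
$L_i\in W$ of these points are bounded by $1$ on $S$. If $W=\{0\}$, let $J=1$,
$L_1=1$, and take any $x_1\in S$. In both cases
$$\nu_n(S)\le2J,\qquad L_i(x_j)=\delta_{ij},\qquad\|L_i\|_K\le n^C .$$
Choose $r=n^{-C}\le n^{-b}$ so that $|L_i-\delta_{ij}|\le1/3$ and $V\le1/n$ on
$B_j=B(x_j,r)$, for all $i,j$. These balls are then disjoint. The function
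$$u(z)=\frac{v(z)}2+\frac1{2n+2}
\log\Big(e^5r^{-1}\max_i|L_i(z)|\,|z-x_i|\Big)$$
belongs to $\LL$. On $\partial B_j$ it is at least
$-\frac1{2n}+\frac4{2n+2}>\frac1n$. So Lemma \ref{L4.2} applies with
$\kappa=1/(2n+2)$. Since $v\ge-C\log n/n$ on $K\cap\{u\ge0\}$ and on the
balls, we get $J\le(2n+2)^d\omega\{v\ge-C\log n/n\}$. This proves \eqref{4.1}.

We turn to \eqref{4.2}, and assume that $\omega(S)>0$. The interpolation
points will now be the zeros of a random polynomial system.

\smallskip\noindent\emph{Step 1: comparison of Monge--Amp\`ere measures.}
Let $k=\lfloor n/(d+1)\rfloor$ and $\phi=\frac1{2k}\log\KK_k$. By \eqref{2.6},
$\frac34V-\eta<\phi<V+\eta$ with some $\eta=C\log n/n$. Put
$$\psi=\frac V2+\frac v{4(d+1)}+\eta,\qquad U=\{\phi<\psi\}.$$
Then $S\subset U$, and
\begin{equation}\label{4.3}
v>(d+1)(V-8\eta)\quad{\rm on}\ U .
\end{equation}
As $v\le V+b$ everywhere, $U$ lies in a ball independent of $n$ and $v$. The
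Bedford--Taylor comparison principle \cite[Theorem 3.7.1]{K} yields
\begin{equation}\label{4.4}
\int_U(dd^c\phi)^d\ge\int_U(dd^c\psi)^d\ge2^{-d}\omega(S).
\end{equation}

\smallskip\noindent\emph{Step 2: nondegenerate zeros.}
For $z\in U$ let $H_z=\{P\in\Pi_k:P(z)=0\}$, and let $\sigma(z)$ be the
smallest of the $d$ singular values of the map
$H_z\ni P\mapsto\nabla P(z)\in\C^d$. Multiplying the extremal polynomial for
$\KK_{k-1}(z)$ by affine functions vanishing at $z$, we find that
\begin{equation}\label{4.5}
\sigma(z)\ge c\,\KK_{k-1}(z)^{1/2}\ge n^{-C}e^{kV(z)},\qquad z\in U .
\end{equation}
Let $f=(f_1,\dots,f_d)$ consist of independent standard complex Gaussian
elements of $\Pi_k\subset L_{2,\mu}$. Call a zero $z\in U$ of $f$ \emph{good}
if the Jacobian matrix satisfies $|Df(z)\xi|\ge\sigma(z)|\xi|$ for all $\xi$,
and if $\sum\|f_i\|_{2,\mu}^2\le6dN_k$. By the Kac--Rice formula
\cite[Chapter 6]{AW}, the expected number of good zeros is
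$$\int_U\mathbb E\big(|\det Df(z)|^2\,\mathbf 1_{\{z\ {\rm is\ good}\}}
\,\big|\,f(z)=0\big)\,(\pi\KK_k(z))^{-d}\,dz .$$
Without the indicator this is the expected number of all zeros in $U$, which
equals $k^d\int_U(dd^c\phi)^d$ (see \cite{BS}).

Given $f(z)=0$, the $f_i$ are independent standard Gaussian elements of $H_z$.
Hence $Df(z)=GA_z$, where $A_z$ is a fixed matrix with smallest singular value
$\sigma(z)$, and $G$ is the $d\times d$ standard Gaussian matrix formed by
$d^2$ of the coordinates of $f$. The zero is good if all singular values of $G$
lie in $[1,2]$ and the remaining coordinates have squared length at most
$2dN_k$. The last event is independent of $G$ and has probability at least
$1/2$. So the indicator costs at most a factor depending only on $d$. In view
of \eqref{4.4}, we can fix an $f$ with good zeros $z_1,\dots,z_J\in U$, where
$J\gg n^d\omega(S)$.

\smallskip\noindent\emph{Step 3: concentrated polynomials.}
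We have $\|f\|_K\le n^C$. By \eqref{2.2}, \eqref{4.5} and Taylor's formula,
there is an $r=n^{-C}\le n^{-b}$ such that
$|f(z)|\ge\frac12\sigma(z_i)|z-z_i|$ on each $B(z_i,r)$. Lemma \ref{L2.2} with
$\theta=kv$ provides $L_i\in\Pi_{(d+1)k}\subset\Pi_n$ with
$L_i(z_j)=\delta_{ij}$ and, by \eqref{4.3},
$$|L_i(x)|\le n^Ce^{kv(x)-kv(z_i)}\le n^Ce^{kv(x)-(d+1)kV(z_i)},
\qquad x\in K .$$
The $L_i$ span a space $W'$ of dimension $J\le N_n$. If $P\in W'$, then
$P=\sum P(z_i)L_i$ and $|P(z_i)|\le e^{(d+1)kV(z_i)}\|P\|_K$. Therefore
$$|P(x)|\le n^Ce^{kv(x)}\|P\|_{2,\mu},\qquad x\in K .$$
For a large constant $C_1$ it follows that $|P|^2\le\frac12\|P\|_{2,\mu}^2$ on
$K\setminus S'$, where $S'=K\cap\{v\ge-C_1\log n/n\}$. Thus
$\int_{S'}|P|^2d\mu\ge\frac12\|P\|_{2,\mu}^2$ on $W'$. Summing over an
orthonormal basis of $W'$ gives $\nu_n(S')\ge J/2$, and \eqref{4.2} is proved.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

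We need two more lemmas. The first one compares different measures by means of
the pointwise Markov factor $m_n$.

\begin{lem}\label{L5.1}
Let $\mu$ be admissible and $k=\lfloor n/\log n\rfloor$. Then
$$M_n^\ave(L_{2,\mu})\gg\|m_k\|_{2,\omega},\qquad
M_n^\ave(L_{2,\omega})\ll(\log n)^{d/2}\|m_n\|_{2,\omega}.$$
\end{lem}

\begin{proof}
For the measure $\omega$, Corollary \ref{C4.3} gives
$$\sum_j|\partial_iP_j(x)|^2=\max_{\|P\|_{2,\omega}=1}|\partial_iP(x)|^2
\ll(n\log n)^dm_n(x)^2,$$
and the second estimate follows from \eqref{2.7}.

For the first one, fix $x\in K$. Let $Q$ and $T$ be extremal for
$\KK_{n-k}(x)$ and $m_k(x)$. The polynomial $Q\cdot(T-T(x))/2\in\Pi_n$ has
norm at most $1$ in $L_{2,\mu}$. Evaluating its gradient at $x$, we get
$\sum_j|\nabla P_j(x)|^2\ge\frac14m_k(x)^2\KK_{n-k}(x)$. Hence
\begin{equation}\label{5.1}
M_n^\ave(L_{2,\mu})^2\gg n^{-d}\int_K m_k^2\,d\nu_{n-k}.
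\end{equation}
The function $m_1$ is a positive constant, and $m_k\ge m_1$. For
$\lambda\ge m_1$ put
$$v=\frac1k\log\max\Big(\frac{m_k}\lambda,\ \frac{e^{kV}}n\Big)\in\LL .$$
By \eqref{2.1} and \eqref{2.2}, between points $z,w$ with
$|z-w|\le n^{-1/\gamma}$ the maximum changes by at most
$n^C|z-w|^\gamma e^{kV(z)}$, while its value at $z$ is at least $e^{kV(z)}/n$.
Also $v\le1$ on $K$. So $v\in\LL_{n-k}(b)$ with $b$ independent of $n$ and
$\lambda$. Since $k^{-1}\log n\ge(\log n)^2/n$, inequality \eqref{4.2} gives
$$n^d\omega\{m_k\ge\lambda\}\ll\nu_{n-k}\{m_k\ge e^{-C}\lambda\}.$$
For $\lambda<m_1$ this is trivial. We integrate against $\lambda\,d\lambda$
and use \eqref{5.1}.
\end{proof}

The second lemma is an integrated converse of the bound $m_n\le e/\rho_{1/n}$.
If $\rho_t(x)$ is small, we only know that some derivative of possibly high
order of a bounded polynomial is large at $x$. Counting singular values brings
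us back to the first derivative.

\begin{lem}\label{L5.2}
Let $\tau=\tau_n=(\log n)^3/n$. Then
$\|1/\rho_{2\tau}\|_{2,\omega}\lessapprox M_{2n}^\ave(L_{2,\omega})$.
\end{lem}

\begin{proof}
In this proof $\mu=\omega$. By \eqref{2.3}, $\rho_{2\tau}$ takes its values in
$O(\log n)$ dyadic intervals. So there is an $r\in[n^{-C},C]$ for which
$a:=\omega\{\rho_{2\tau}\le r\}=\omega\{v_r\ge2\tau\}$ satisfies
\begin{equation}\label{5.2}
ar^{-2}\gg\|1/\rho_{2\tau}\|_{2,\omega}^2/\log n .
\end{equation}
In particular, $a\ge n^{-C}$.

\smallskip\noindent\emph{Step 1: a set where $\KK_n$ is large.}
The functions $v_r-t$, $t\ge0$, lie in $\LL_n(b)$ for a fixed $b$. Let
$\eta=C\log n/n$ be the shift in \eqref{4.2}. Lower the level $t$ from $2\tau$
to $\tau$ in steps of length $\eta$. There are at least $c(\log n)^2$ steps and
$a\ge n^{-C}$, so $\omega\{v_r\ge t\}$ cannot double at every step. Hence for
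some $t\in[\tau,2\tau]$ the set $S=K\cap\{v_r\ge t\}$ satisfies
$\omega(S)\le2\omega\{v_r\ge t+\eta\}$. By \eqref{4.2},
$\nu_n(S)\ge2c_1n^d\omega(S)$ with a constant $c_1>0$. Therefore
$$S_1:=\{x\in S:\ \KK_n(x)\ge c_1n^d\}\quad{\rm satisfies}\quad
\nu_n(S_1)\ge c_1n^da .$$

\smallskip\noindent\emph{Step 2: one polynomial with many large derivatives.}
Put $q=\lceil(\log n)^3\rceil$. We claim that there are a $T\in\Pi_n$ with
$\|T\|_K\le1$ and a set $S_2\subset S_1$ with $\nu_n(S_2)\gg n^da/\log n$ such
that every $x\in S_2$ satisfies
\begin{equation}\label{5.3}
|\partial^\alpha T(x)|/\alpha!\ge(4r)^{-|\alpha|}\quad
\text{for some $\alpha$ with }1\le|\alpha|\le q .
\end{equation}
For each power of two $k\le n$ let $T_k=n^{-C_1}\sum\pm P_j$, where the sum
runs over an orthonormal basis of $\Pi_k$ and the signs are random and
independent. Here $C_1$ is fixed so that $\|T_k\|_K\le1$ always.

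Let $x\in S_1$. For $r\le s\le2r$ we have $\tau\le v_s(x)\le C$. Dividing
$[r,2r]$ into $\lceil C\log n\rceil$ equal parts, we find $s<s'$ in this
interval with
$$s'/s\ge1+c/\log n,\qquad v_{s'}(x)\le2v_s(x).$$
Take $\zeta\in B(x,s)$ with $V(\zeta)=v_s(x)$. Take also a power of two $k$
with $D\log n\le kv_s(x)\le2D\log n$, where $D$ is a large constant; then
$2\le k\le n$. By the Paley--Zygmund inequality and \eqref{2.6}, with
probability at least $c$,
$$|T_k(\zeta)|\ge\tfrac12n^{-C_1}\KK_k(\zeta)^{1/2}\ge n^{D-C}\ge n .$$
On the other hand, $|T_k|\le n^{4D}$ on $B(x,s')$. So the terms of degree
greater than $q$ in the Taylor expansion of $T_k$ at $x$ contribute at most
$n^{4D}\sum_{j>q}(s/s')^j\le1$ at $\zeta$. If \eqref{5.3} failed for $T_k$, we
would get $|T_k(\zeta)|\le1+\sum_\alpha2^{-|\alpha|}=1+2^d<n$.

Thus each $x\in S_1$ satisfies \eqref{5.3} with probability at least $c$ for
one of the $O(\log n)$ polynomials $T_k$. The claim follows by Fubini's
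theorem.

\smallskip\noindent\emph{Step 3: counting singular values.}
Let $\sigma>0$, and let $J$ be the number of singular values of $\nabla$ on
$\Pi_{2n}$ which exceed $\sigma$. Then
$\|\nabla P\|_{2,\omega}\le\sigma\|P\|_{2,\omega}$ on a subspace
$Y\subset\Pi_{2n}$ of codimension $J$. The space
$$Z=\{P\in\Pi_n:\ \partial^\alpha P\in Y\ {\rm and}\
\partial^\alpha(TP)\in Y\ {\rm for\ all}\ |\alpha|<q\}$$
has codimension at most $2q^dJ$ in $\Pi_n$. If $P\in Z$ and
$\|P\|_{2,\omega}=1$, then iteration and Corollary \ref{C4.3} give
\begin{equation}\label{5.4}
\|\partial^\alpha P\|_K+\|\partial^\alpha(TP)\|_K
\le C(n\log n)^{d/2}\sigma^{|\alpha|},\qquad|\alpha|\le q .
\end{equation}

Suppose that $\nu_n(S_2)>4q^dJ$. Split $\KK_n$ into the contributions of $Z$
and of its orthogonal complement. The latter has integral at most $2q^dJ$, so
it is less than $\KK_n(x)/2$ at some $x\in S_2$. Hence some $P\in Z$ of norm
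$1$ has $|P(x)|^2\ge c_1n^d/2$. For a polynomial $Q$ write
$[Q]_j=\sum_{|\alpha|=j}|\partial^\alpha Q(x)|/\alpha!$, and put $R=P/P(x)$.
By \eqref{5.4},
$$[R]_j,\ [TR]_j\le H(d\sigma)^j,\qquad j\le q,$$
where $H=C(\log n)^{d/2}\ge1$ does not depend on $\sigma$. Since
$T=TR-(R-1)T$ and $R(x)=1$,
$$[T]_j\le H(d\sigma)^j+\sum_{i=1}^jH(d\sigma)^i[T]_{j-i},\qquad
1\le j\le q .$$
As $[T]_0\le1$, induction gives $[T]_j\le(4Hd\sigma)^j$ for $j\le q$. For
$\sigma=1/(20Hdr)$ this contradicts \eqref{5.3}.

With this $\sigma$ we must therefore have
$J\ge\nu_n(S_2)/(4q^d)\gtrapprox n^da$. By \eqref{2.7},
$$M_{2n}^\ave(L_{2,\omega})^2\gg n^{-d}J\sigma^2\gtrapprox ar^{-2},$$
and \eqref{5.2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The assertions about $\omega$ follow from Corollary \ref{C4.3}, Lemma
\ref{L5.1} and \eqref{2.3}. Let $k=\lfloor n/\log n\rfloor$ and
$l=\lfloor k/2\rfloor$. Since $2\tau_l\le t_n$, Lemmas \ref{L5.1} and
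\ref{L5.2} give
$$M_n^\ave(L_{2,\mu})\gg\|m_{2l}\|_{2,\omega}
\gtrapprox M_{2l}^\ave(L_{2,\omega})
\gtrapprox\|1/\rho_{2\tau_l}\|_{2,\omega}\ge\|1/\rho_{t_n}\|_{2,\omega}.$$

For the worst case we follow the argument used in \cite{BP} for the uniform
norm. Let $\sigma=M_n^\wor(L_{p,\mu})$ and $|h|\le1/\sigma$. Taylor's formula
gives $\|T(\cdot+h)\|_{p,\mu}\le e\|T\|_{p,\mu}$ for $T\in\Pi_n$. By
\eqref{1.2}, $|T(x+h)|\le n^C\|T\|_K$ for $x\in K$. Now \eqref{2.5} shows that
$V(x+h)\le C\log n/n<t_n$. Thus $\rho_{t_n}\ge1/\sigma$ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{2.4}, $\rho_{1/n}\approx\rho_{2\tau_n}\approx\rho_{t_n}$ uniformly
on $K$. So both lower estimates follow from Theorem \ref{T2}. The worst case
upper estimate follows from Theorem \ref{T3.2}. The same theorem and
\eqref{2.7} give
$$M_n^\ave(L_{2,\mu})^2\lessapprox n^{-d}\int_K\rho_{2\tau_n}^{-2}\,d\nu_n .$$
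For $r\le\max_K\rho_1$ we apply \eqref{4.1} to $v_r-2\tau_n$, and obtain
$$\nu_n\{\rho_{2\tau_n}\le r\}\ll n^d\omega\{\rho_{1/n}\le r\}.$$
For larger $r$ this is trivial. Integration against $r^{-3}dr$ gives the
remaining upper estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $x\in K$ and $r\le1$, the set $E=K\cap B(x,r)$ contains a continuum of
diameter at least $cr$. So its logarithmic capacity is at least $cr/4$, and
$V_E\le\log(8/c)$ on $B(x,r)$. Thus $K$ is thick.

Let $0<t\le1$. Denote by $\omega_t$ the image of $d\theta/2\pi$ under
$\theta\mapsto\Psi(e^{t+i\theta})$; it is the equilibrium measure of the curve
$\Gamma_t=\{V=t\}$. Put $\delta(\zeta)=\dist(\zeta,K)$. By Koebe's theorem,
$\delta(\Psi(e^{t+i\theta}))\asymp t|\Psi'(e^{t+i\theta})|$. Hence \eqref{1.4}
follows from Theorem \ref{T1} once we show that, uniformly in $t$,
\begin{equation}\label{5.5}
\int_K\rho_t^{-2}\,d\omega\asymp\int_{\Gamma_t}\delta^{-2}\,d\omega_t .
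\end{equation}

We use three standard facts about harmonic measure (see \cite{GM}). First,
Brownian motion with initial law $\omega_t$ hits $K$ with law $\omega$. Second,
with initial law $\omega$ it hits $\Gamma_t$ with law $\omega_t$, because the
hitting law, $\omega$ and $\omega_t$ have the same potential outside
$\Gamma_t$. Third, let $E$ be closed and connected, $\dist(z,E)=s$, and
$\diam E\ge cs$. By Beurling's projection theorem, Brownian motion from $z$
hits $E$ before leaving $B(z,2s)$ with probability bounded below.

Start at $x\in K$ and take $E=\{V\ge t\}$. With probability at least $c$ the
hitting point $\zeta$ has $\delta(\zeta)\le2\rho_t(x)$. Thus
$\rho_t(x)^{-2}\ll\mathbb E\,\delta(\zeta)^{-2}$, and integration with respect
to $\omega$ gives one half of \eqref{5.5}. Next start at $\zeta\in\Gamma_t$ and
take $E=K$. With probability at least $c$ the hitting point $x$ has
$\rho_t(x)\le2\delta(\zeta)$, which gives the other half.

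The integral in \eqref{1.4} is monotone in the radius. So the average case
exponent equals $1+\beta_K/2$, where
$$\beta_K=\limsup_{t\downarrow0}
\frac{\log\int_0^{2\pi}|\Psi'(e^{t+i\theta})|^{-2}d\theta}{\log(1/t)} .$$
It remains to check the familiar identity $\sup_K\beta_K=\mathbf B(-2)$. Take
distinct points $x_0,x_1\in K$. The functions $F_j(z)=1/(\Psi(1/z)-x_j)$ are
univalent in the disc, and
$$|\Psi'(1/z)|=|z|^2\,|\Psi(1/z)-x_j|^2\,|F_j'(z)| .$$
One of the two distances $|\Psi(1/z)-x_j|$ is at least $|x_0-x_1|/2$. So
$|\Psi'(1/z)|^{-2}\ll|F_0'(z)|^{-2}+|F_1'(z)|^{-2}$ near the unit circle, and
$\beta_K\le\mathbf B(-2)$. Conversely, let $F$ be bounded and univalent with
$F(0)=0$. Then $\Psi(w)=1/F(1/w)$ is the exterior map of a continuum $K$, and
$|\Psi'(w)|\asymp|F'(1/w)|$ near the circle. Thus $\beta_K=\beta_F(-2)$. Since
$K$ carries a doubling measure, the theorem is proved.
\end{proof}

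\begin{rem}\label{R5}
Let $K\subset\R$ be the Julia set of $f(z)=z^2-\lambda$, $\lambda>2$. It is a
uniformly perfect Cantor set at a positive distance from the critical orbit,
and $V\circ f=2V$. Koebe's theorem for the inverse branches of the iterate
$f^k$, together with \eqref{2.4}, gives
$\rho_{2^{-k}}(x)\asymp|(f^k)'(x)|^{-1}$. The measure $\omega$ is symmetric,
is invariant under $f$, and gives equal weight to the two preimages of a point
\cite{Br}. Since $f'(y)^2=4(f(y)+\lambda)$, the integrals
$I_k=\int|(f^k)'|^2d\omega$ satisfy
$$I_k=\int4(x+\lambda)|(f^{k-1})'(x)|^2d\omega(x)=4\lambda I_{k-1}.$$
The maximum of $|(f^k)'|$ on $K$ is attained at the positive fixed point. By
Theorem \ref{T1}, every doubling measure on $K$ has
$$M_n^\ave(L_{2,\mu})\approx n^{\log_2\sqrt{4\lambda}},\qquad
M_n^\wor(L_{p,\mu})\approx n^{\log_2(1+\sqrt{1+4\lambda})}.$$
The exponents tend to $3/2$ and $2$ as $\lambda\downarrow2$, and their
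difference tends to $0$ as $\lambda\to\infty$.
\end{rem}

\end{document}
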